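\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbf R}
\newcommand{\Z}{\mathbf Z}
\newcommand{\E}{\mathbf E}

\begin{document}

\title[Shepp's theorem without independence]{Admissible translates of stationary noise: Shepp's theorem without independence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Shepp proved in 1965 that the law of an i.i.d.\ sequence is equivalent to all its $\ell^2$ translates exactly when the common distribution has an a.e.\ positive density with finite Fisher information. We solve the same problem for arbitrary stationary ergodic sequences and fields. The criterion is that the one-site translates are admissible and that the field of scores exists and has a bounded spectral density. No mixing, Markov, moment or smoothness hypothesis is made. If the condition on the scores fails, a generic signal of finite energy can be detected without error. The result follows from a dichotomy for ergodic measures on locally convex spaces and translates in a Banach space of type $p$. We also show that every measure which is quasi-invariant under a separable Hilbert space is equivalent to a measure with bounded Fisher information on that same space. Explicit criteria are derived for Markov random fields and nonlinear autoregressions.
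\end{abstract}

\keywords{Admissible translates, quasi-invariant measures, Fisher information, stationary random fields, Hellinger distance, non-Gaussian noise}

\subjclass[2020]{Primary: 60G30; Secondary: 60G10, 28C20, 62B15}

\maketitle

\section{Introduction}

Suppose that a deterministic signal $h$ is added to a random noise $X$. Let $\mu$ be the law of $X$ and $\mu_h$ the law of $X+h$. If the two laws are mutually singular, one observation reveals with certainty whether the signal is present. If they are equivalent, $h$ is called an \emph{admissible translate}, and likelihood ratios are available. We study the following problem.

\emph{Determine the stationary noises for which every signal of finite energy is admissible.}

For i.i.d.\ noise the answer is the theorem of Shepp \cite{shepp}, which has two parts.
\begin{enumerate}
\item[(S1)] Every $h\in\ell^2$ is admissible if and only if $X_1$ has an a.e.\ positive, locally absolutely continuous density $q$ with $\int (q')^2/q<\infty$.
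\item[(S2)] If $h\notin\ell^2$, then $\mu_h\perp\mu$.
\end{enumerate}
The striking point is the necessity in (S1), where a hypothesis about null sets produces a derivative. Its proof rests on Kakutani's theorem on product measures \cite{kakutani}. To our knowledge, no necessary and sufficient condition has been available for general dependent noise, or even for stationary Markov chains. We obtain one in three stages:
\begin{enumerate}
\item[(i)] regularization of an arbitrary measure whose translates are dominated;
\item[(ii)] a dichotomy for measures with an ergodic group of symmetries;
\item[(iii)] a spectral criterion for stationary fields on $\Z^d$.
\end{enumerate}

\subsection{Case (i): Arbitrary noise}

Let $H$ be a separable Hilbert space of admissible translates of $\mu$. Admissibility depends only on the null sets of $\mu$, so $\mu$ itself need not be smooth. Theorem \ref{structure} shows that some equivalent measure is: it has a square-integrable score along every $h\in H$, with Fisher information at most $C\|h\|^2$. The space $H$ does not have to be made smaller. If $H$ is replaced by a Banach space of type $p$, the squared Hellinger distance between the new measure and its translate is at most $C\|h\|^p$.

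\subsection{Case (ii): Ergodic noise}

The regularized measure can be chosen to share the symmetries of $\mu$. If these act ergodically, it has to be $\mu$ itself. This leads to the dichotomy of Theorem \ref{dichotomy}. Either $\mu$ satisfies the above Hellinger estimate, or $\mu_h\perp\mu$ for a dense $G_\delta$ set of signals. For a Hilbert space of signals, mere domination of the model therefore implies differentiability in quadratic mean. It also implies Lipschitz stability, on average, of posterior distributions (Corollary \ref{posterior}).

\subsection{Case (iii): Stationary sequences and fields}

Let $X=(X_x)_{x\in\Z^d}$ be stationary and ergodic. Informally, its score $\beta_x$ at the site $x$ is minus the logarithmic derivative of the conditional density of $X_x$ given all the other variables. The scores form a stationary field. Theorem \ref{main}, our main result, extends (S1) to all such $X$. The finiteness of $\int(q')^2/q$ is replaced by the boundedness of the spectral density of $(\beta_x)$. For Markov fields this reduces to $\E\beta_0^2<\infty$.

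Statement (S2) is false for dependent noise, even when the scores are uncorrelated (Section \ref{flat}). Theorem \ref{signs} shows that it remains true for almost every choice of the signs of $h$, and for $h$ itself under a weak decorrelation condition.

\emph{Notations:} All vector spaces are real. The topological dual of $G$ is $G'$. For a Borel measure $\nu$ on $G$ we write $\nu_h(A)=\nu(A-h)$. A family of measures is \emph{dominated} if all its members are absolutely continuous with respect to one $\sigma$-finite measure. For probability measures, $\|P-P'\|_{TV}=\sup_A|P(A)-P'(A)|$.

\subsection{A literature review}

The admissible translates of a Gaussian measure form its Cameron--Martin space; see \cite{grenander} and \cite{bogg}. For a stationary Gaussian sequence with spectral density $f$, this space contains $\ell^2$ exactly when $f$ is essentially bounded away from zero. Non-Gaussian product measures that are quasi-invariant under $\ell^2$ were constructed by Feldman \cite{feldman} before Shepp's characterization. Le Cam \cite{lecam} related Shepp's theorem to differentiability in quadratic mean. Chatterji and Mandrekar \cite{chatterji} studied the translates of general product measures. Steele \cite{steele} replaced translations by rigid motions, and Thelen \cite{thelen} treated more general parametric families. These extensions keep the independence assumption.

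For dependent sequences, Kabanov, Liptser and Shiryaev \cite{kls} characterized the absolute continuity of two given laws by a random series of conditional Hellinger distances. Each term of that series involves the whole past of both the noise and the signal, so it does not directly give a condition on the noise alone. The general theory of continuous and differentiable measures is presented in \cite{bogd}. The passage from finite information to Hellinger estimates (Lemma \ref{info}) belongs to that theory. Our contribution lies in the opposite direction.

Several ideas in the proofs come from elsewhere. That a qualitative hypothesis and an ergodic symmetry together force a quantitative inequality is the principle behind the maximal theorems of Stein \cite{stein} and Sawyer \cite{sawyer}. The combination of random signs with a minimax argument follows the factorization theorems of Nikishin \cite{nikishin} and Maurey \cite{maurey}. Smoothing a vector with a heat semigroup goes back to Nelson \cite{nelson}, and smooth vectors for translations by nuclear spaces were constructed by Hegerfeldt \cite{hegerfeldt}. The use of a vector of least norm as a fixed point is due to Alaoglu and Birkhoff \cite{alaoglu}.

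\section{Hellinger distance and Fisher information}

Throughout, $G$ is a locally convex Souslin space, such as $\R^{\Z^d}$ or $\mathcal S'(\R^d)$. Its Borel $\sigma$-algebra is generated by countably many elements of $G'$ (see Chapter 6 of \cite{bogm}). Let $\mathcal C$ be the class of functions $f=\varphi\circ P$, where $P:G\to\R^m$ is continuous and linear, $m$ is arbitrary, and $\varphi$ is smooth and bounded together with all its derivatives. The class $\mathcal C$ is dense in $L^2(\lambda)$ for every finite Borel measure $\lambda$.

The two lemmas of this section are of a standard kind. We prove them in the form in which they are needed.

\subsection{Square roots of measures}

For finite Borel measures $\lambda\ll\lambda'$, identify $f\in L^2(\lambda)$ with $f\sqrt{d\lambda/d\lambda'}\in L^2(\lambda')$, and denote the resulting object by $f\sqrt\lambda$. These objects form a Hilbert space $\mathcal K$, because any countably many of them lie in a single $L^2(\lambda)$. Bounded Borel functions act on $\mathcal K$ by multiplication. The nonnegative elements form a closed convex cone, and each of them equals $\sqrt\nu$ for a unique finite measure $\nu$. The Hellinger affinity and distance are
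\[
\rho(\nu,\mu)=\langle\sqrt\nu,\sqrt\mu\rangle,\qquad
d(\nu,\mu)=\|\sqrt\nu-\sqrt\mu\|.
\]
We have $\rho(\nu,\mu)=0$ exactly when $\nu\perp\mu$. Every Borel automorphism of $G$ induces an orthogonal operator on $\mathcal K$. The operators $U_h$ induced by the translations satisfy $U_h\sqrt\nu=\sqrt{\nu_h}$ and $U_{h+k}=U_hU_k$.

\begin{lemma}\label{usc}
For finite Borel measures $\nu$ and $\mu$ on $G$,
\begin{equation}\label{var}
2\rho(\nu,\mu)=\inf_{f\in\mathcal C}\Big(\int e^{f}d\nu+\int e^{-f}d\mu\Big).
\end{equation}
Consequently, $h\mapsto\rho(\nu,\mu_h)$ is upper semicontinuous in the weak topology of $G$.
\end{lemma}

\begin{proof}
Let $a$ and $b$ be the densities of $\nu$ and $\mu$ with respect to $\nu+\mu$. For every $f$ we have $ae^f+be^{-f}\ge2\sqrt{ab}$. Let $f_n$ be $\frac12\log(b/a)$ truncated to $[-n,n]$. Then $ae^{f_n}+be^{-f_n}$ is at most $a+b$ and converges to $2\sqrt{ab}$. Each $f_n$ is a limit in measure of a uniformly bounded sequence from $\mathcal C$. This proves \eqref{var}. For $f=\varphi\circ P$, the integral $\int e^{-f}d\mu_h$ is a continuous function of $Ph$. Hence $\rho(\nu,\mu_h)$ is an infimum of weakly continuous functions of $h$.
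\end{proof}

\subsection{Scores}

\begin{definition}
Let $\mu$ be a nonzero finite Borel measure and $h\in G$. A function $\beta_h\in L^2(\mu)$ is the \emph{score} of $\mu$ along $h$ if
\begin{equation}\label{ibp}
\int\partial_hf\,d\mu=\int f\beta_h\,d\mu\qquad\text{for all }f\in\mathcal C.
\end{equation}
The \emph{Fisher information} is $I(\mu;h)=\int\beta_h^2\,d\mu$ if the score exists, and $I(\mu;h)=\infty$ otherwise.
\end{definition}

The score is unique, has integral zero and depends linearly on $h$.

\begin{lemma}\label{info}
We have $I(\mu;h)=4\sup_{t\ne0}t^{-2}d(\mu,\mu_{th})^2$. If this number is finite, then $\mu_{th}$ is differentiable in quadratic mean:
\[
v_t:=t^{-1}(\sqrt{\mu_{th}}-\sqrt\mu)\longrightarrow\tfrac12\beta_h\sqrt\mu
\quad\text{in }\mathcal K\text{ as }t\to0.
\]
\end{lemma}

\begin{proof}
For $f\in\mathcal C$,
\begin{equation}\label{quot}
t^{-1}\int f\,d(\mu_{th}-\mu)=2\langle v_t,f\sqrt\mu\rangle+t\langle v_t,fv_t\rangle.
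\end{equation}
Suppose that $A=\sup_t\|v_t\|<\infty$. Letting $t\to0$ gives $|\int\partial_hf\,d\mu|\le2A\|f\|_{L^2(\mu)}$. By the Riesz theorem the score exists and $I(\mu;h)\le4A^2$.

Conversely, suppose that $I=I(\mu;h)<\infty$. Fix $f=\varphi\circ P\in\mathcal C$. Let $g_\delta$ be the centered Gaussian density on $\R^m$ with covariance $\delta\,\mathrm{Id}$, and put $q(z)=\int g_\delta(z-Py)\,d\mu(y)$. By \eqref{ibp},
\[
\partial_{Ph}q(z)=-\int g_\delta(z-Py)\beta_h(y)\,d\mu(y).
\]
The Cauchy--Schwarz inequality gives $\int(\partial_{Ph}q)^2/q\le I$. Therefore $\|\sqrt{q(\cdot-tPh)}-\sqrt q\|_{L^2}^2\le t^2I/4$, and
\[
\int e^{\varphi}q+\int e^{-\varphi}q(\cdot-tPh)\ge2\mu(G)-t^2I/4.
\]
Let $\delta\to0$ and take the infimum over $f$. By \eqref{var}, $d(\mu,\mu_{th})^2\le t^2I/4$.

Finally, \eqref{quot} shows that $\langle v_t,f\sqrt\mu\rangle\to\frac12\int f\beta_h\,d\mu$ for $f\in\mathcal C$. By density this holds also for $f=\beta_h$. Thus
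\[
\|v_t-\tfrac12\beta_h\sqrt\mu\|^2\le I/2-\langle v_t,\beta_h\sqrt\mu\rangle\to0.\qedhere
\]
\end{proof}

\section{The regularization of a measure}\label{reg}

In this section and the next, $\mu$ is a Borel probability measure on $G$, and $B$ is a separable Banach space continuously embedded in $G$. We assume that $B$ has type $p\in[1,2]$ with constant $T$. This means that
\begin{equation}\label{type}
\E\Big\|\sum_{i=1}^n s_ih_i\Big\|^p\le T\sum_{i=1}^n\|h_i\|^p
\end{equation}
for all $h_1,\dots,h_n\in B$ and independent symmetric signs $s_i$. Every Banach space has type $1$. One may take $T=1$ for Hilbert spaces with $p=2$, and for $\ell^p$ with $1\le p\le2$.

Let $K\subset\mathcal K$ be the closed convex hull of $\{\sqrt{\mu_h}:h\in B\}$. Its elements are nonnegative and have norm at most one. The next lemma is the main step. It smooths $\sqrt\mu$ rather than $\mu$, and this makes the estimate independent of the number of directions involved.

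\begin{lemma}\label{key}
Let $h_0\in B$ and $c,r>0$, and suppose that $\rho(\mu,\mu_h)\ge c$ whenever $\|h-h_0\|\le r$. Let $0<\eta<1$ and $M=T/(e\eta r^p)$. Then there exists $\psi\in K$ such that
\begin{equation}\label{keyeq}
\langle\psi,\sqrt\mu\rangle\ge(1-\eta)c
\quad\text{and}\quad
\|U_h\psi-\psi\|^2\le M\|h\|^p\ \text{ for all }h\in B.
\end{equation}
\end{lemma}

\begin{proof}
The set $K_0=\{\psi\in K:\langle\psi,\sqrt\mu\rangle\ge(1-\eta)c\}$ is convex and weakly compact. For $h\ne0$ put
\[
F_h(\psi)=\|h\|^{-p}\|U_h\psi-\psi\|^2.
\]
These functions are convex and continuous, hence weakly lower semicontinuous. Fix nonzero $h_1,\dots,h_n\in B$.

\emph{Step 1. If $a_i\ge0$ and $\sum_ia_i=1$, then some $\psi\in K_0$ satisfies $\sum_ia_iF_{h_i}(\psi)\le M$.}

Put $\lambda_i=\eta r^pa_i/(T\|h_i\|^p)$ and
\[
Q=\sum_{i=1}^n\lambda_i\Big(\mathrm{Id}-\frac{U_{h_i}+U_{-h_i}}2\Big)
=\frac12\sum_{i=1}^n\lambda_i(U_{h_i}-\mathrm{Id})^*(U_{h_i}-\mathrm{Id}).
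\]
The operator $Q$ is bounded, self-adjoint and nonnegative. Let $\psi=e^{-Q}\sqrt{\mu_{h_0}}$. By the spectral theorem,
\[
\sum_i\lambda_i\|U_{h_i}\psi-\psi\|^2=2\langle Q\psi,\psi\rangle
\le\sup_{t\ge0}2te^{-2t}=e^{-1}.
\]
This is the inequality $\sum_ia_iF_{h_i}(\psi)\le M$.

To see that $\psi\in K_0$, take Poisson variables $N_i$ with means $\lambda_i$ and symmetric signs $s_{ij}$, all independent, and set
\[
W=\sum_{i=1}^n\sum_{j=1}^{N_i}s_{ij}h_i.
\]
Expanding the exponential gives $e^{-Q}=\E U_W$. Hence $\psi=\E\sqrt{\mu_{h_0+W}}$. This is a countable convex combination, so $\psi\in K$. Applying \eqref{type} conditionally on the $N_i$, we get
\[
\E\|W\|^p\le T\sum_i\lambda_i\|h_i\|^p=\eta r^p.
\]
Thus $\|W\|\le r$ with probability at least $1-\eta$. Since affinities are nonnegative,
\[
\langle\psi,\sqrt\mu\rangle=\E\rho(\mu,\mu_{h_0+W})\ge(1-\eta)c.
\]

\emph{Step 2. Some $\psi\in K_0$ satisfies $F_{h_i}(\psi)\le M$ for all $i\le n$.}

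This is the usual minimax argument \cite{fan}. The set
\[
D=\{u\in\R^n:\text{there is }\psi\in K_0\text{ with }F_{h_i}(\psi)\le u_i\text{ for all }i\}
\]
is nonempty and convex, and it is closed by the weak compactness of $K_0$. If $(M,\dots,M)\notin D$, there is $a\ne0$ such that $\sum_ia_iu_i>M\sum_ia_i$ for all $u\in D$. Increasing a coordinate does not lead out of $D$, so all $a_i$ are nonnegative. After normalization this contradicts Step 1.

By Step 2, the weakly closed sets $\{\psi\in K_0:F_h(\psi)\le M\}$, $h\ne0$, have the finite intersection property. Any common point satisfies \eqref{keyeq}.
\end{proof}

\begin{theorem}\label{structure}
The following conditions are equivalent.
\begin{enumerate}
\item[(a)] The family $\{\mu_h:h\in B\}$ is dominated.
\item[(b)] $d(\mu,\mu_h)\to0$ as $\|h\|\to0$.
\item[(c)] There are a probability measure $\nu$ and a constant $C$ such that $\mu\ll\nu$ and $d(\nu,\nu_h)^2\le C\|h\|^p$ for all $h\in B$.
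\end{enumerate}
If every $h\in B$ is admissible for $\mu$, then $\nu$ can be chosen equivalent to $\mu$. If $p=2$, then $I(\nu;h)\le4C\|h\|^2$ for all $h\in B$.
\end{theorem}

\begin{proof}
Assume (a). The Borel $\sigma$-algebra is countably generated, so the vectors $\sqrt{\mu_h}$ lie in a separable subspace of $\mathcal K$. Given $\delta>0$, the space $B$ is therefore covered by countably many sets $\{h:d(\mu_{k},\mu_h)\le\delta\}$ with $k\in B$. They are closed by Lemma \ref{usc}. By Baire's theorem one of them contains a ball, with center $h_0$, say. For small $h$ we obtain $d(\mu,\mu_h)=d(\mu_{h_0},\mu_{h_0+h})\le2\delta$. This proves (b).

Assume (b). For $n\ge2$, apply Lemma \ref{key} with $h_0=0$, $c=1-1/n$, $\eta=1/n$ and a sufficiently small radius. We get vectors $\psi_n\in K$ and constants $M_n$. Since $\|\psi_n\|\le1$ and $\langle\psi_n,\sqrt\mu\rangle\to1$, we have $\psi_n\to\sqrt\mu$. Choose $b_n>0$ with $\sum b_n=1$ and $\sum b_n\sqrt{M_n}<\infty$. Then $\psi=\sum b_n\psi_n$ belongs to $K$ and
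\[
\|U_h\psi-\psi\|\le\|h\|^{p/2}\sum_nb_n\sqrt{M_n}.
\]
Define $\nu$ by $\sqrt\nu=\psi/\|\psi\|$. If $\nu(A)=0$, then $1_A\psi_n=0$ for all $n$ by nonnegativity, and so $\mu(A)=0$. This proves (c). If all translates are admissible, then $K\subset L^2(\mu)\sqrt\mu$, and hence also $\nu\ll\mu$.

Assume (c), and let $(k_i)$ be dense in $B$. The map $h\mapsto\nu_h$ is continuous for $d$, so $\sum_i2^{-i}\nu_{k_i}$ dominates every $\nu_h$. Since $\mu_h\ll\nu_h$, (a) follows. The last claim follows from Lemma \ref{info}.
\end{proof}

\section{The dichotomy for ergodic noise}

\begin{definition}
We say that Assumption A holds if $G$, $B$ and $\mu$ are as in Section \ref{reg}, and $\Gamma$ is a group of linear homeomorphisms of $G$ with the following properties.
\begin{enumerate}
\item Every $\gamma\in\Gamma$ preserves $\mu$.
\item Every $\gamma\in\Gamma$ maps $B$ isometrically onto $B$.
\item For every $h\in B$, the closure of the orbit $\Gamma h$ in the weak topology of $G$ contains $0$.
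\end{enumerate}
The measure $\mu$ is \emph{ergodic} if every $\Gamma$-invariant element of $L^1(\mu)$ is constant.
\end{definition}

The third property says that each signal can be moved out of sight. It holds for the shifts of a sequence that tends to zero at infinity.

\begin{lemma}\label{inv}
Let Assumption A hold. Then the vector in Lemma \ref{key} can be chosen in the form $\psi=\sqrt{w\mu}$, where $w\in L^1(\mu)$ is nonnegative and $\Gamma$-invariant.
\end{lemma}

\begin{proof}
Let $K_1$ be the set of all $\psi\in K$ that satisfy \eqref{keyeq}. It is nonempty, closed and convex. Let $V_\gamma$ be the orthogonal operator induced by $\gamma$. We have
\[
V_\gamma\sqrt{\mu_h}=\sqrt{\mu_{\gamma h}},\qquad
\|U_hV_\gamma\psi-V_\gamma\psi\|=\|U_{\gamma^{-1}h}\psi-\psi\|.
\]
Hence $V_\gamma K_1=K_1$. The unique element of least norm in $K_1$ is therefore fixed by every $V_\gamma$. It equals $\sqrt\nu$ for a finite $\Gamma$-invariant measure $\nu$.

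Let $\sigma$ be the singular part of $\nu$ with respect to $\mu$. It is $\Gamma$-invariant by the uniqueness of the Lebesgue decomposition. Thus $\rho(\sigma,\mu_{\gamma h})=\rho(\sigma,\mu_h)$ for all $h\in B$ and $\gamma\in\Gamma$. By Lemma \ref{usc}, the set
\[
\{k\in G:\rho(\sigma,\mu_k)\ge\rho(\sigma,\mu_h)\}
\]
is weakly closed. It contains $\Gamma h$, and therefore it contains $0$. This gives $\rho(\sigma,\mu_h)\le\rho(\sigma,\mu)=0$. So $\sqrt\sigma$ is orthogonal to $K$, and $\sigma(G)=\langle\sqrt\sigma,\sqrt\nu\rangle=0$. We conclude that $\nu=w\mu$. The density $w$ is invariant because both measures are.
\end{proof}

\begin{theorem}\label{dichotomy}
Let Assumption A hold and let $\mu$ be ergodic. Then exactly one of the following alternatives occurs.
\begin{enumerate}
\item[(R)] There is a constant $C$ such that $d(\mu,\mu_h)^2\le C\|h\|^p$ for all $h\in B$.
\item[(S)] The set $\{h\in B:\mu_h\perp\mu\}$ is a dense $G_\delta$ subset of $B$.
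\end{enumerate}
Alternative (R) occurs if and only if $\{\mu_h:h\in B\}$ is dominated. For $p=2$ it occurs if and only if the score exists along every $h\in B$ and $h\mapsto\beta_h$ is a bounded operator from $B$ to $L^2(\mu)$.
\end{theorem}

\begin{proof}
The sets $\{h\in B:\rho(\mu,\mu_h)\ge1/n\}$ are closed by Lemma \ref{usc}. If they all have empty interior, Baire's theorem gives (S). Otherwise Lemma \ref{key} applies with some $c>0$ and $\eta=1/2$. By Lemma \ref{inv} and ergodicity we may take $\psi=a\sqrt\mu$ with a constant $a$. Now \eqref{keyeq} reads
\[
a\ge c/2,\qquad a^2d(\mu,\mu_h)^2\le M\|h\|^p,
\]
which gives (R).

If $d(\mu,\mu_h)\to0$ as $\|h\|\to0$, then no small translate is singular, so (S) fails. Thus the alternatives exclude each other, and (R) is equivalent to condition (b) of Theorem \ref{structure}. The remaining claims follow from that theorem and Lemma \ref{info}.
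\end{proof}

Without ergodicity, the same estimate holds after an invariant change of density.

\begin{corollary}\label{nonerg}
Let Assumption A hold. The family $\{\mu_h:h\in B\}$ is dominated if and only if there is a $\Gamma$-invariant probability density $w>0$ such that $w\mu$ satisfies the estimate in (R).
\end{corollary}

\begin{proof}
If the family is dominated, choose the vectors $\psi_n$ in the proof of Theorem \ref{structure} as in Lemma \ref{inv}. The resulting measure is $\nu=w\mu$ with $w$ invariant, and $w>0$ a.e.\ because $\mu\ll\nu$. The converse is contained in Theorem \ref{structure}.
\end{proof}

We record a consequence for Bayesian inference. Let $\pi$ be a prior on a locally convex Souslin space $\Theta$, and let $L:\Theta\to B$ be continuous. One observes $Y=L(\theta)+X$, where $\theta$ and $X$ are independent with laws $\pi$ and $\mu$. If the translates are dominated, the measures $\mu_{L(\theta)}$ have jointly measurable densities $\ell(\theta,y)$. By the generalized Bayes formula (see Theorem 3.3 in \cite{lasanen}), the posterior $\Pi_L(\cdot\,|y)$ has the $\pi$-density $\ell(\cdot,y)/\int\ell(\theta,y)\,d\pi(\theta)$ for almost every observation. Where the denominator is zero or infinite, we set $\Pi_L(\cdot\,|y)=\pi$.

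\begin{corollary}\label{posterior}
Let Assumption A hold, let $\mu$ be ergodic, and let $\{\mu_h:h\in B\}$ be dominated. With $C$ as in (R), every prior and every pair of continuous maps $L,L':\Theta\to B$ satisfy
\[
\E\big\|\Pi_L(\cdot\,|Y)-\Pi_{L'}(\cdot\,|Y)\big\|_{TV}
\le2\sqrt C\int\|L(\theta)-L'(\theta)\|^{p/2}d\pi(\theta).
\]
\end{corollary}

\begin{proof}
Let $P$ and $P'$ be the joint laws of the unknown and the observation for $L$ and $L'$. Let $P_Y$ and $P'_Y$ be the laws of the observations. The total variation distance is at most $d$, so (R) gives $\|P-P'\|_{TV}\le\sqrt C\int\|L-L'\|^{p/2}d\pi$. Put $P''(d\theta,dy)=\Pi_{L'}(d\theta|y)P_Y(dy)$. The expectation to be estimated equals $\|P-P''\|_{TV}$. Since
\[
\|P'-P''\|_{TV}=\|P'_Y-P_Y\|_{TV}\le\|P-P'\|_{TV},
\]
the triangle inequality finishes the proof.
\end{proof}

\section{Stationary sequences and fields}

Let $G=\R^{\Z^d}$, let $\Gamma$ be the group of lattice shifts, and let $\mu$ be the law of a stationary field $X$. Assumption A holds for $B=\ell^p(\Z^d)$, $1\le p\le2$.

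Denote the unit vectors by $e_x$. If $I(\mu;e_0)<\infty$, then all the scores $\beta_x:=\beta_{e_x}$ exist and are shifts of $\beta_0$. They form a centered, square-integrable stationary field, the \emph{score field}. Spectral densities are taken with respect to the normalized Lebesgue measure $d\omega$ on $[-\pi,\pi]^d$, and $\widehat h(\omega)=\sum_xh_xe^{ix\cdot\omega}$.

\begin{theorem}\label{main}
Let $X$ be a stationary ergodic real random field on $\Z^d$. The following conditions are equivalent.
\begin{enumerate}
\item[(a)] The set of those $h\in\ell^2$ for which $\mu_h$ is not singular to $\mu$ is nonmeagre in $\ell^2$.
\item[(b)] The family $\{\mu_h:h\in\ell^2\}$ is dominated.
\item[(c)] $I(\mu;e_0)<\infty$, and the score field has a bounded spectral density $J$.
\end{enumerate}
If they hold, then
\begin{equation}\label{spec}
4d(\mu,\mu_h)^2\le I(\mu;h)=\int|\widehat h|^2J\,d\omega\qquad\text{for all }h\in\ell^2.
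\end{equation}
Moreover, every $h\in\ell^2$ is admissible if and only if (c) holds and $te_0$ is admissible for every $t\in\R$.
\end{theorem}

\begin{proof}
By Theorem \ref{dichotomy}, both (a) and (b) are equivalent to (R) with $B=\ell^2$. Whenever the score field exists, every finitely supported $h$ satisfies
\begin{equation}\label{toep}
I(\mu;h)=\sum_{x,z}h_xh_z\,\E[\beta_x\beta_z]=\int|\widehat h|^2d\mathcal J,
\end{equation}
where $\mathcal J$ is the spectral measure of the score field.

Assume (R). By Lemma \ref{info}, the score field exists and the form \eqref{toep} is at most $4C\|h\|^2$. The covariance is real and symmetric, so the bound $\int|\widehat h|^2d\mathcal J\le4C\int|\widehat h|^2d\omega$ extends to complex $h$. Taking $|\widehat h|^2$ to be a translated Fej\'er kernel, we see that all Fej\'er means of $\mathcal J$ are at most $4C$. Hence $\mathcal J$ has a density $J\le4C$, which is (c).

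Assume (c). By \eqref{toep} and Lemma \ref{info}, $4d(\mu,\mu_h)^2\le\|J\|_\infty\|h\|^2$ for finitely supported $h$. The left-hand side is lower semicontinuous by Lemma \ref{usc}, so the inequality holds on all of $\ell^2$. This is (R). The map $h\mapsto\beta_h$ is then bounded on $\ell^2$, and \eqref{spec} follows from \eqref{toep} by continuity and from Lemma \ref{info}.

If every $h\in\ell^2$ is admissible, then (a) holds, and so does (c). Conversely, suppose that (c) holds and that all $te_0$ are admissible. The admissible translates form a shift-invariant group, so they include all finitely supported sequences. By \eqref{spec}, each $\mu_h$ with $h\in\ell^2$ is a Hellinger limit of measures equivalent to $\mu$. Hence $\mu_h\ll\mu$. Translating the relation $\mu_{-h}\ll\mu$ by $h$ gives $\mu\ll\mu_h$.
\end{proof}

\begin{remark}
Conditions (a) and (b) do not change if $d=1$ and only $(X_n)_{n\ge1}$ is observed. One direction holds because passing to a marginal decreases the Hellinger distance. For the other, either one-sided condition implies that the one-sided affinity is at least some $c>0$ on a ball of radius $r$ about some $h_0$. Take $f\in\mathcal C$ and a finitely supported $k$ with $\|k\|\le r$, and move both of them $n$ steps to the right. For large $n$, stationarity and \eqref{var} give
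\[
2c\le\int e^fd\mu+\int e^{-f}d\mu_{k+h^{(n)}},
\]
where $h^{(n)}$ is $h_0$, extended by zero and moved $n$ steps to the left. Letting $n\to\infty$ and minimizing over $f$ yields $\rho(\mu,\mu_k)\ge c$. By Lemma \ref{usc} this extends to the whole ball $\|k\|\le r$, so (a) holds.
\end{remark}

We turn to (S2). Ergodicity is not needed here.

\begin{theorem}\label{signs}
Let $X$ be a stationary real random field on $\Z^d$, and let $h\notin\ell^2$.
\begin{enumerate}
\item[(a)] If $s=(s_x)$ are independent symmetric signs and $sh=(s_xh_x)$, then $\mu_{sh}\perp\mu$ for almost every $s$.
\item[(b)] If the field $(\arctan X_x)$ has a bounded spectral density, for instance if its covariances are summable, then $\mu_h\perp\mu$.
\end{enumerate}
\end{theorem}

\begin{proof}
In case (a) take $s$ independent of $X$, and in case (b) put $s\equiv1$. Let $u=\arctan$ and $v(t)=\min_{|t'-t|\le1}u'(t')>0$. Let $k_x$ be $h_x$ truncated to $[-1,1]$. Since $\sum k_x^2=\infty$, there are finite sets $\Lambda_n$ such that the numbers $a_n=\sum_{x\in\Lambda_n}k_x^2$ satisfy $\sum_n1/a_n<\infty$. Define
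\[
S_n(y)=\frac1{a_n}\sum_{x\in\Lambda_n}s_xk_x\big(u(y_x)-\E u(X_0)\big),\qquad
R_n=\frac1{a_n}\sum_{x\in\Lambda_n}k_x^2v(X_x).
\]
In both cases $\E S_n(X)^2=O(1/a_n)$, where in case (a) the expectation includes the signs. Thus $S_n(X)\to0$ almost surely. For almost every $s$, the set $A=\{y:S_n(y)\to0\}$ therefore has $\mu(A)=1$.

Since $u$ is increasing, $S_n(X+sh)\ge S_n(X)+R_n$. For such $s$ we get $\mu_{sh}(A)\le P(R_n\to0)$. If $R_n<\delta/2$, then the sites with $v(X_x)<\delta$ carry more than half of the weight $a_n$. By Markov's inequality,
\[
P(R_n<\delta/2)\le2P(v(X_0)<\delta).
\]
By Fatou's lemma the same bound holds for $P(R_n\to0)$. Letting $\delta\to0$ gives $\mu_{sh}(A)=0$.
\end{proof}

Together, Theorems \ref{main} and \ref{signs} give the general form of Shepp's theorem. For stationary ergodic noise, the sequences all of whose sign changes are admissible form a subset of $\ell^2$. This subset is all of $\ell^2$ exactly when the one-site translates are admissible and the score field exists and has a bounded spectral density.

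\section{Examples of noise}

\subsection{Independent and Gaussian noise}

For i.i.d.\ noise with finite information, $\beta_x=-(q'/q)(X_x)$ and $J$ is the constant $\int(q')^2/q$. Theorems \ref{main} and \ref{signs}(b) then reduce to (S1) and (S2).

For $1<p<2$, take $q(t)$ proportional to $|t|^{p-1}e^{-t^2}$. Then $d(\mu,\mu_{te_0})^2$ is of exact order $|t|^p$ as $t\to0$, and every $h\in\ell^p$ is admissible by Kakutani's theorem. So the exponent in (R) cannot be raised.

For Gaussian noise with spectral density $f$ and $1/f\in L^1$, one has $J=1/f$. The choice $f(\omega)=|\omega|^{1/2}$ in dimension one shows that $I(\mu;e_0)<\infty$ alone does not imply (c).

\subsection{Markov random fields}

Suppose that there is a finite set $N\subset\Z^d\setminus\{0\}$ such that, given $(X_x)_{x\in N}$, the variable $X_0$ is independent of the variables outside $N\cup\{0\}$. This covers Markov chains and finite-range Gibbs fields at any temperature. Let $\mu^N$ be the law of $(X_x)_{x\in N\cup\{0\}}$.

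\begin{corollary}\label{markov}
For a stationary ergodic Markov field, $I(\mu;e_0)=I(\mu^N;e_0)$. Conditions (a)--(c) of Theorem \ref{main} hold if and only if this number is finite.
\end{corollary}

\begin{proof}
The measures $\mu$ and $\mu_{te_0}$ are obtained from their marginals on $N\cup\{0\}$ by the same Markov kernel. Hence $d(\mu,\mu_{te_0})=d(\mu^N,\mu^N_{te_0})$, and Lemma \ref{info} gives the equality of the informations.

Suppose that they are finite. By \eqref{ibp}, the score of $\mu^N$ is the conditional expectation of $\beta_0$ given the variables in $N\cup\{0\}$. It has the same norm as $\beta_0$, so it equals $\beta_0$. Also by \eqref{ibp}, $\beta_x$ is orthogonal to all square-integrable functions of $(X_z)_{z\ne x}$. Thus $\E[\beta_0\beta_x]=0$ for $x\notin N\cup\{0\}$, and $J$ is a trigonometric polynomial.
\end{proof}

\subsection{Nonlinear autoregressive noise}

Let $m:\R\to\R$ be a Borel function. Let $(X_n)_{n\in\Z}$ be a stationary sequence with
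\[
X_n=m(X_{n-1})+\xi_n,
\]
where $\xi_n$ is standard normal and independent of $(X_k)_{k<n}$.

\begin{corollary}
Every $h\in\ell^2$ is admissible if and only if $m$ agrees a.e.\ with a locally absolutely continuous function satisfying $\E m'(X_0)^2<\infty$. Otherwise $\mu_h\perp\mu$ for a dense $G_\delta$ set of $h\in\ell^2$.
\end{corollary}

\begin{proof}
The transition density is positive, so the chain is ergodic. Let $\phi$ be the standard normal density and $q_0>0$ the density of $X_0$. With $N=\{-1,1\}$, the measure $\mu^N$ has the positive density
\[
q(a,x,y)=q_0(a)\phi(x-m(a))\phi(y-m(x)).
\]
In particular, all $te_0$ are admissible. By Theorem \ref{main}, Corollary \ref{markov} and Lemma \ref{info}, we need to decide when $\sqrt q$ has a weak $x$-derivative in $L^2(\R^3)$.

Suppose that it does, and put $\kappa(t)=\sqrt{\phi(\cdot-t)}\in L^2(\R)$. Fix a typical $a$ and divide by the smooth positive factor $\sqrt{\phi(x-m(a))}$. We find that $x\mapsto\kappa(m(x))$ has a locally absolutely continuous $L^2(\R)$-valued version. Since
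\[
\|\kappa(t)-\kappa(t')\|^2=2-2e^{-(t-t')^2/8},
\]
the range of $\kappa$ is closed and $\kappa^{-1}$ is Lipschitz at small distances. So $m$ has a locally absolutely continuous version.

For any locally absolutely continuous $m$, the function $-\partial_x\log q$ evaluated at $(X_{-1},X_0,X_1)$ equals $\xi_0-m'(X_0)\xi_1$. Hence $4\|\partial_x\sqrt q\|_{L^2}^2=1+\E m'(X_0)^2$, which proves the criterion. The last claim follows from Theorem \ref{dichotomy}.
\end{proof}

For example, if $m$ has a jump, as in a threshold autoregression, then every finitely supported signal is admissible but a generic signal of finite energy is detected without error.

\subsection{Random fields in the continuum}

Take $G=\mathcal S'(\R^d)$, let $B$ be a Sobolev space $H^s(\R^d)$, and let $\Gamma$ be the group of spatial shifts. Assumption A holds for every stationary $\mu$. If $\mu$ is ergodic and every $h\in H^s$ is admissible, then Theorem \ref{dichotomy} yields the integration by parts formula \eqref{ibp}, with $\|\beta_h\|_{L^2(\mu)}\le C\|h\|_{H^s}$.

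\subsection{Spherically invariant noise}

Ergodicity cannot be omitted from Theorem \ref{main}. Let $X=\sigma Z$, where $Z$ is an i.i.d.\ standard normal sequence and $\sigma>0$ is an independent random variable. Every $h\in\ell^2$ is admissible. By the law of large numbers, $\sigma$ is recovered from $X+h$ by a function that does not depend on $h$ (see Section 5.4 in \cite{lasanen}). Therefore
\[
\rho(\mu,\mu_h)=\E\exp\big(-\|h\|^2/(8\sigma^2)\big),\qquad
I(\mu;h)=\|h\|^2\,\E\sigma^{-2},
\]
and the information can be infinite. In Corollary \ref{nonerg} one may take $w$ proportional to $\min(1,\sigma^2)$.

\subsection{Noise with uncorrelated scores}\label{flat}

The function $J$ decides whether $\ell^2$ is contained in the set of admissible translates. It does not decide the opposite inclusion.

\begin{theorem}
There is a stationary ergodic sequence with $J\equiv1$ for which the sequence $h_n=(1+|n|)^{-1/2}$, which is not in $\ell^2$, is admissible.
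\end{theorem}

\begin{proof}
For $j\ge1$ let
\[
\kappa_j=(1-2^{-j})N(0,2^{j/2})+2^{-j}N(0,\tau_j).
\]
The Fisher information of $\kappa_j$ is continuous in $\tau_j$, is less than one for $\tau_j=2^{j/2}$, and tends to infinity as $\tau_j\to0$. Choose $\tau_j<2^{j/2}$ so that it equals one. Let $d_j(t)$ be the Hellinger distance between $\kappa_j$ and its translate by $t$. Lemma \ref{info} and the joint convexity of $d^2$ give
\[
d_j(t)^2\le t^2/4,\qquad d_j(t)^2\le2^{-j/2}t^2/4+2^{1-j}.
\]
Taking the geometric mean, we get $d_j(t)^2\le C2^{-j/4}|t|$ for $t$ in any fixed bounded interval.

Let $\alpha$ be a Haar distributed $2$-adic integer. The intervals of generation $j$ are the blocks of $2^j$ consecutive integers whose first element $n$ satisfies $n+\alpha\equiv0\pmod{2^j}$. For such an interval $D$, let $u_D$ equal $2^{-j/2}$ on its left half, $-2^{-j/2}$ on its right half, and zero elsewhere. The $u_D$ form an orthonormal basis of $\ell^2(\Z)$. Given $\alpha$, take independent variables $\zeta_D$, with law $\kappa_j$ in generation $j$. For a $2$-adic integer $z$ with digits $z_0,z_1,\dots$, put $g(z)=\sum_i3^{-i}z_i$. Define
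\[
X_n=g(n+\alpha)+\sum_D\zeta_Du_D(n).
\]
Generation $j$ contributes at most $2^{-j/2}$ to the variance, so the series converges a.s.\ and in $L^2$. The sequence $X$ is stationary. Given $\alpha$, it is approximated in $L^2$, uniformly in $n$, by sequences with a finite range of dependence. Hence the ergodic averages of any $f\in\mathcal C$ have conditional variance tending to zero. Since $\alpha\mapsto\alpha+1$ is ergodic, so is $X$.

The averages of $X_n$ over $n\in2^l\Z$ converge in $L^2$ to $\sum_{i<l}3^{-i}\alpha_i$ plus a constant. Thus $\alpha$ is a function of $X$ that is unaffected by finitely supported translates. The coefficients $\zeta_D$ are then functions of $X$ as well. For finitely supported $k$ we obtain
\[
\rho(\mu,\mu_{tk})=\E\prod_D\Big(1-\tfrac12d_{j(D)}\big(t\langle k,u_D\rangle\big)^2\Big),
\]
where $j(D)$ is the generation of $D$. By dominated convergence and Parseval's identity, this equals $1-t^2\|k\|^2/8+o(t^2)$, and it is at least $1-t^2\|k\|^2/8$. Lemma \ref{info} gives $I(\mu;k)=\|k\|^2$, that is, $J\equiv1$.

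Finally, the averages of $h$ over long blocks tend to zero, so $h=\sum_D\langle h,u_D\rangle u_D$ pointwise. If $D$ has generation $j$ and distance at least $i2^j$ from the origin, where $i\ge0$, then $|\langle h,u_D\rangle|\le C(1+i)^{-3/2}$. For $i=0$ this follows by summing $h$ over $D$, and for $i\ge1$ from the mean value theorem. Consequently, for every $\alpha$,
\[
\sum_Dd_{j(D)}\big(\langle h,u_D\rangle\big)^2
\le C\sum_{j\ge1}\sum_{i\ge0}2^{-j/4}(1+i)^{-3/2}<\infty.
\]
By Kakutani's theorem the conditional laws of $X$ and $X+h$ given $\alpha$ are equivalent. Hence so are $\mu$ and $\mu_h$.
\end{proof}

\section{Conclusions}

Independence is not needed for the necessity of finite Fisher information in Shepp's theorem. The type $2$ inequality in the space of signals produces a measure with bounded information (Theorem \ref{structure}), and ergodicity identifies this measure with the law of the noise (Theorem \ref{dichotomy}). For stationary ergodic fields, this gives a necessary and sufficient condition for all signals of finite energy to be admissible (Theorem \ref{main}).

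We have not described the whole set of admissible translates of a dependent noise. Section \ref{flat} shows that such a description needs more than the spectrum of the score field. We have also considered only additive perturbations. It would be natural to look for versions of Theorem \ref{dichotomy} for rigid motions, as in \cite{steele}, and for other noncommutative groups of transformations.

\begin{thebibliography}{99}

\bibitem{alaoglu}
L. Alaoglu and G. Birkhoff,
\emph{General ergodic theorems},
Ann. of Math., \textbf{41} (1940), 293--309.

\bibitem{bogg}
V. I. Bogachev,
``Gaussian Measures,''
American Mathematical Society, Providence, RI, 1998.

\bibitem{bogm}
V. I. Bogachev,
``Measure Theory. Vol. I, II,''
Springer-Verlag, Berlin, 2007.

\bibitem{bogd}
V. I. Bogachev,
``Differentiable Measures and the Malliavin Calculus,''
American Mathematical Society, Providence, RI, 2010.

\bibitem{chatterji}
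S. D. Chatterji and V. Mandrekar,
\emph{Quasi-invariance of measures under translation},
Math. Z., \textbf{154} (1977), 19--29.

\bibitem{fan}
K. Fan,
\emph{Minimax theorems},
Proc. Nat. Acad. Sci. U.S.A., \textbf{39} (1953), 42--47.

\bibitem{feldman}
J. Feldman,
\emph{Examples of non-Gaussian quasi-invariant distributions in Hilbert space},
Trans. Amer. Math. Soc., \textbf{99} (1961), 342--349.

\bibitem{grenander}
U. Grenander,
\emph{Stochastic processes and statistical inference},
Ark. Mat., \textbf{1} (1950), 195--277.

\bibitem{hegerfeldt}
G. C. Hegerfeldt,
\emph{G{\aa}rding domains and analytic vectors for quantum fields},
J. Math. Phys., \textbf{13} (1972), 821--827.

\bibitem{kls}
Yu. M. Kabanov, R. Sh. Liptser and A. N. Shiryaev,
\emph{On the question of absolute continuity and singularity of probability measures},
Math. USSR-Sb., \textbf{33} (1977), 203--221.

\bibitem{kakutani}
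S. Kakutani,
\emph{On equivalence of infinite product measures},
Ann. of Math., \textbf{49} (1948), 214--224.

\bibitem{lasanen}
S. Lasanen,
\emph{Posterior convergence for approximated unknowns in non-Gaussian statistical inverse problems},
arXiv preprint, 2011.

\bibitem{lecam}
L. Le Cam,
\emph{On the assumptions used to prove asymptotic normality of maximum likelihood estimates},
Ann. Math. Statist., \textbf{41} (1970), 802--828.

\bibitem{maurey}
B. Maurey,
\emph{Th\'eor\`emes de factorisation pour les op\'erateurs lin\'eaires \`a valeurs dans les espaces $L^p$},
Ast\'erisque, \textbf{11} (1974).

\bibitem{nelson}
E. Nelson,
\emph{Analytic vectors},
Ann. of Math., \textbf{70} (1959), 572--615.

\bibitem{nikishin}
E. M. Nikishin,
\emph{Resonance theorems and superlinear operators},
Russian Math. Surveys, \textbf{25} (1970), no. 6, 125--187.

\bibitem{sawyer}
S. Sawyer,
\emph{Maximal inequalities of weak type},
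Ann. of Math., \textbf{84} (1966), 157--174.

\bibitem{shepp}
L. A. Shepp,
\emph{Distinguishing a sequence of random variables from a translate of itself},
Ann. Math. Statist., \textbf{36} (1965), 1107--1112.

\bibitem{steele}
J. M. Steele,
\emph{Fisher information and detection of a Euclidean perturbation of an independent stationary process},
Ann. Probab., \textbf{14} (1986), 326--335.

\bibitem{stein}
E. M. Stein,
\emph{On limits of sequences of operators},
Ann. of Math., \textbf{74} (1961), 140--170.

\bibitem{thelen}
B. J. Thelen,
\emph{Fisher information and dichotomies in equivalence/contiguity},
Ann. Probab., \textbf{17} (1989), 1664--1690.

\end{thebibliography}

\end{document}
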